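\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\inte{\operatorname{int}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\Um{\operatorname{Um}}
\def\GL{\operatorname{GL}}
\def\E{\operatorname{E}}
\def\Mat{\operatorname{M}}
\def\gp{\operatorname{gp}}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Unimodular rows over monoid rings: a short proof]{A short proof of Gubeladze's theorem on unimodular rows over monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

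\begin{abstract}
Gubeladze proved that $\E_n(R[M])$ acts transitively on unimodular $n$-rows when $R$ is a $d$-dimensional commutative Noetherian ring, $M$ is a commutative cancellative monoid, and $n\ge\max(d+2,3)$. We deduce this from Suslin's theorem on Laurent polynomial rings by a short, self-contained argument. It uses no polytopes, normalization, or patching, and torsion needs no separate treatment. We also remove the cancellativity assumption, answering a question of Gubeladze.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A row over a commutative ring $A$ is \emph{unimodular} when its entries generate the unit ideal. The group $\E_n(A)$, generated by the elementary matrices, acts on the set $\Um_n(A)$ of such rows of length $n$. The action is transitive if every unimodular row can be brought to $(1,0,\ldots,0)$ by repeatedly adding a multiple of one entry to another. We give a new proof of the following theorem of Gubeladze \cite{Main}.

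\begin{theorem}\label{main}
Suppose that $R$ is a commutative Noetherian ring, $d=\dim R$, and $n\ge\max(d+2,3)$. For every commutative cancellative monoid $M$, with or without torsion, $\E_n(R[M])$ acts transitively on $\Um_n(R[M])$.
\end{theorem}

Polynomial and Laurent polynomial rings were treated by Suslin \cite{Suslin}, and further classes of monoids in \cite{Elrows,Elrows2}. The proof in \cite{Main} first passes to local coefficient rings and normal monoids, using Quillen patching and the invariance under subintegral extensions \cite{Subintegral}. It then cuts pyramids off the polytope of the monoid, as in \cite{Anderson}, until the simplicial case \cite{Elrows} applies. Each cut needs a Karoubi square and a monic entry, and the latter comes from height estimates and changes of variables in a covering polynomial ring. A further induction deals with torsion. We know of no other proof: the later variants \cite{BM,MK} follow this one or quote its result.

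The only one of these ingredients used here is Suslin's theorem. Our argument can be pictured as follows. Call a row \emph{supported} in a cone if its difference from $(1,0,\ldots,0)$ involves only monomials from that cone. Rows supported in a suitable narrow open cone $P$ live over a polynomial ring, and are trivial by Suslin's theorem and an excision lemma. Now sweep $P$ in the direction of a generator $x$ of $M$, obtaining a larger cone $P_+$. A row supported in $P_+$ becomes trivial when $x$ is inverted, by induction on the rank modulo units. The trivializing matrix factors into a part involving only nonpositive powers of $x$ and an elementary part involving only nonnegative powers. The inverse of the second factor moves the row back into $P$. One sweep for each generator turns $P$ into an ideal of $M$, and every unimodular row can be moved into that ideal.

Several ideas are borrowed. Passing to the interior and then shrinking the cone is Gubeladze's strategy, and Lemma \ref{faces} is the row version of an argument in \cite[\S4]{Steinberg}. The factorization, Lemma \ref{factor}, adapts the method of conjugating by $\diag(x,1,\ldots,1)$ from Suslin's $K_1$-analogue of Horrocks' theorem \cite{Suslin}; see also \cite[\S5]{Stavrova}. There the base ring is local. We replace locality by a nilpotence condition which open cones satisfy automatically, and this is why patching disappears. The closest earlier result for monoid rings is the almost separation theorem of Mushkudiani and Gubeladze \cite{Steinberg}. It too serves to avoid patching, but it concerns $c$-divisible monoids and is proved by a much longer computation. Finally, Lemma \ref{excision} is a form of van der Kallen's excision theorem \cite[Theorem 3.21]{vdK} that allows a nil thickening of the ideal. It takes the place of both \cite{Subintegral} and the separate argument for torsion.

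The same tools answer the question that closes \cite{Main}.

\begin{theorem}\label{all}
The conclusion of Theorem \ref{main} holds for every commutative monoid $M$.
\end{theorem}

\medskip Section \ref{Preliminaries} collects elementary facts. Sections \ref{Excision} and \ref{Factoring} contain the two main lemmas, both about arbitrary commutative rings. Theorem \ref{main} is proved in Sections \ref{Reduction} and \ref{Descent}, and Theorem \ref{all} in Section \ref{Noncancellative}.

\medskip\noindent\emph{Notation:} $\NN$ is the set of positive integers. Rings and monoids are commutative, and monoids are written multiplicatively. Throughout, $R$ and $n$ are as in Theorem \ref{main}; in particular $n\ge3$.

\section{Unimodular rows, monoids, open subsemigroups}\label{Preliminaries}

\subsection{Unimodular rows}
Let $\be=\be_1,\be_2,\ldots,\be_n$ be the rows of the identity matrix. Right multiplication by the elementary matrix $e_{ij}(a)$ adds $a$ times the $i$-th entry of a row to its $j$-th entry. We write $\bv\sim_A\bw$ if $\bv\in\bw\E_n(A)$. The one result we quote without proof is \cite[Theorem 7.2]{Suslin}:

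\begin{theorem}[Suslin]\label{suslin}
Let $A=C[t_1,\ldots,t_k,s_1^{\pm1},\ldots,s_l^{\pm1}]$, where $k,l\ge0$ and $C$ is a Noetherian ring with $n\ge\max(\dim C+2,3)$. Then $\E_n(A)$ acts transitively on $\Um_n(A)$.
\end{theorem}

It applies to $R[H][t_1,\ldots,t_k]$ for every finitely generated abelian group $H$. Indeed, $H\cong T\times\ZZ^l$ with $T$ finite, and $C=R[T]$ is Noetherian of dimension $d$.

For an ideal $I\subset A$, let $\E_n(A,I)$ be the normal closure in $\E_n(A)$ of the matrices $e_{ij}(y)$, $y\in I$. Let $\E'_n(A,I)$ be the group generated by
$$
e_{ij}(a)\quad(a\in A,\ j\ne1)\qquad\text{and}\qquad e_{i1}(y)\quad(y\in I).
$$
The next lemma is standard; for (c), compare \cite[\S1]{Suslin} and \cite[\S2]{vdK}.

\begin{lemma}\label{standard}
Let $I$ be an ideal of a ring $A$ and let $\bv\in A^n$.
\begin{enumerate}[\rm(a)]
\item If $v_1$ is invertible modulo $I$, then $\bv\sim_A\bw$ for some $\bw\equiv\be\bmod I$.
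\item Suppose $A=A_0\oplus I$ for a subring $A_0$, with projection $\pi:A\to A_0$. Then $\pi(\epsilon)^{-1}\epsilon\in\E_n(A,I)$ for all $\epsilon\in\E_n(A)$. If $\bv\equiv\be\bmod I$ and $\bv\sim_A\be$, then $\bv\in\be\E_n(A,I)$.
\item $\E_n(A,I)\subset\E'_n(A,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reduce $\bv$ to $\be$ over $A/I$ and lift the elementary matrices used.

(b) The matrices $\epsilon$ and $\pi(\epsilon)$ agree modulo $\E_n(A,I)$, since this is so for $\epsilon=e_{ij}(a)$. If $\bv=\be\epsilon$ and $\pi(\bv)=\be$, then $\be\pi(\epsilon)=\be$, so $\bv=\be\pi(\epsilon)^{-1}\epsilon$.

(c) Consider a generator $\gamma e_{ij}(y)\gamma^{-1}=1+y\bp\bq$. Here $\bp$ is the $i$-th column of $\gamma$ and $\bq$ is the $j$-th row of $\gamma^{-1}$. Let $\bw$ be the $i$-th row of $\gamma^{-1}$. From $\bq\bp=0$ and $\bw\bp=1$ we get
$$
\bq=\sum_{k<l}(q_kw_l-q_lw_k)(p_l\be_k-p_k\be_l).
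$$
Each summand annihilates $\bp$ and has a zero entry. On rows annihilating $\bp$, the map $\bq\mapsto1+y\bp\bq$ turns sums into products. So it suffices to treat $1+y\bp\bq$ when $\bq\bp=0$ and $q_l=0$ for some $l$. Put $(\ba,\bb)=(\bp,y\bq)$ if $l\ne1$, and $(\ba,\bb)=(y\bp,\bq)$ if $l=1$. In both cases $\E'_n(A,I)$ contains
$$
\lambda=\prod_{k\ne l}e_{kl}(a_k)\quad\text{and}\quad\mu(c)=\prod_{k\ne l}e_{lk}(cb_k)=1+c\,\be_l^{\mathsf T}\bb\qquad(c\in A).
$$
Since $\bb\lambda=\bb$ and $\lambda\be_l^{\mathsf T}=\ba+(1-a_l)\be_l^{\mathsf T}$, we have $1+\ba\bb=\lambda\mu(1)\lambda^{-1}\mu(a_l-1)$.
\end{proof}

\subsection{Monoids}\label{Monoids}
For a subset $P$ of a monoid, $RP$ is its $R$-span in the monoid ring. A row $\bv$ is \emph{supported in $P$} if all entries of $\bv-\be$ lie in $RP$.

Let $M$ be a finitely generated monoid. A \emph{face} of $M$ is a submonoid containing all divisors of its elements. A face is generated by those generators of $M$ which it contains, so there are finitely many faces. The \emph{interior} $\inte(M)$ is the set of elements lying in no proper face. The divisors of the powers of any element form a face. Therefore,
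\begin{equation}\label{interior}
\text{for all $q\in M$, every element of $\inte(M)$ has a positive power in $qM$.}
\end{equation}

If $M$ is also cancellative, let $G=\gp(M)$ be its group of fractions and $U=U(M)$ its group of units. Our induction will be on
$$
\rho(M)=\rank(G/U).
$$
A nonunit of $M$ has infinite order in $G/U$, so $\rho(M)=0$ exactly when $M$ is a group. A proper face $F$ satisfies $\rho(F)<\rho(M)$. Indeed, $U(F)=U$, and no positive power of an element $x\in M\setminus F$ lies in $\gp(F)$, because $x^ka=b$ with $a,b\in F$ forces $x\in F$.

\subsection{Open subsemigroups}
Let $M$ be finitely generated and cancellative, with $G$ and $U$ as above. The following notion stands in for an open cone.

\begin{definition}
A nonempty subset $P\subset M$ is \emph{open} if $PP\subset P$, $UP\subset P$, and for all $p\in P$ and $g\in G$ there is $k\in\NN$ with $gp^k\in P$. We put
$$
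\sqrt P=\{g\in G\ |\ g^k\in P\ \text{for some}\ k\in\NN\}.
$$
\end{definition}

\begin{lemma}\label{long}
Let $P$ be open, $S\subset\sqrt P$ finite, and $g\in G$. For all sufficiently large $N$, we have $gs_1\cdots s_N\in P$ whenever $s_1,\ldots,s_N\in S$.
\end{lemma}

\begin{proof}
Choose $k\in\NN$ with $s^k\in P$ for all $s\in S$. Dividing the exponents by $k$ with remainder, write the product as $h\prod_{s\in S}(s^k)^{c_s}$, where $h$ lies in a finite subset of $G$ independent of $N$. If $N$ is large, then some $c_s$ is so large that $h(s^k)^{c_s}\in P$. The other factors lie in $P\cup\{1\}$.
\end{proof}

\begin{corollary}\label{push}
Let $P$ be open and $\bv\in\Um_n(R[M])$.
\begin{enumerate}[\rm(a)]
\item If $\bv$ is supported in $\sqrt P$, then $\bv\sim_{R[M]}\bw$ for some $\bw$ supported in $P$.
\item If $\bv$ is supported in $P$, then $\bv$ is unimodular over the ring $R+RP$.
\end{enumerate}
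\end{corollary}

\begin{proof}
(a) Let $S\subset M\cap\sqrt P$ be the set of monomials occurring in $\bv-\be$. Let $A\subset R[M]$ be the $R$-algebra generated by $S$, and $I$ the ideal of $A$ generated by $S$. By Lemma \ref{long}, $I^N\subset RP$ for some $N$. Since $v_1\in1+I$ is invertible modulo $I^N$, Lemma \ref{standard}(a) applies.

(b) Write $v_1=1-y$ and $\sum a_iv_i=1$ with $a_i\in R[M]$. By Lemma \ref{long}, all $y^Na_i$ lie in $RP$ for large $N$. So the ideal of $R+RP$ generated by the $v_i$ contains $y^N$ and $1-y$, hence $1$.
\end{proof}

\section{Excision for unimodular rows}\label{Excision}

\begin{lemma}\label{excision}
Let $A\subset\Lambda$ be rings and $K\subset I$ ideals of $\Lambda$, such that $K\subset A$ and every element of $I$ is nilpotent modulo $K$. If $\bv\in\be\E_n(\Lambda,I)$ and $\bv\equiv\be\bmod K$, then $\bv\sim_A\be$.
\end{lemma}

\begin{proof}
We attach an $\E_n(A)$-orbit to each row over $\Lambda$ with first entry in $1+I$, and show that it is invariant under $\E'_n(\Lambda,I)$.

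\medskip\noindent\emph{Step 1.} For $f\in1+K$, the identity $c=fc+(1-f)c$ shows that $A+f\Lambda=\Lambda$ and $A\cap f\Lambda=fA$. Hence, if $\bw\in\Lambda^n$ and $w_j\in1+K$, there are rows over $A$ which have $j$-th entry $w_j$ and are congruent to $\bw$ modulo $w_j\Lambda$, and they all lie in one $\E_n(A)$-orbit. Denote it by $[\bw]_j$. Then:
\begin{enumerate}[\rm(i)]
\item $[\bw]_j$ does not change if we add to an entry $w_k$, $k\ne j$, a $\Lambda$-linear combination of the other entries;
\item if $w_j,w_k\in1+K$, then $[\bw]_j=[\bw]_k$.
\end{enumerate}
For (i), replace the coefficients by elements of $A$ congruent to them modulo $w_j\Lambda$. For (ii), multiply all entries other than the $j$-th and $k$-th by $1-w_jw_k\in K$. The resulting row represents both orbits.

\medskip\noindent\emph{Step 2.} Suppose $w_1\in1+I$, so that $w_1$ is invertible modulo $K$. Choose any $j\ne1$, then choose $c\in\Lambda$ with $w_j+cw_1\in1+K$, and put
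$$
[\bw]=[\bw e_{1j}(c)]_j.
$$
Two choices $(j,c)$ and $(k,c')$ with $j\ne k$ give the same orbit: apply (i) and (ii) to $\bw e_{1j}(c)e_{1k}(c')$. Two choices with the same index can both be compared with a choice having another index, since $n\ge3$. So $[\bw]$ is well defined. If $\bw\equiv\be\bmod K$, then (ii) and (i) give $[\bw]=[\bw]_1$, which is the $\E_n(A)$-orbit of $\bw$ itself.

\medskip\noindent\emph{Step 3.} Let $w_1\in1+I$ and $\bw'=\bw e_{ik}(a)$, where $e_{ik}(a)$ is one of the generators of $\E'_n(\Lambda,I)$. Then $w'_1\in1+I$. Pick $j\notin\{1,k\}$ if $k\ne1$, and $j\notin\{1,i\}$ if $k=1$. Add to the common $j$-th entry of $\bw$ and $\bw'$ one and the same multiple of $w_1w'_1$, so that it lands in $1+K$. The two new rows compute $[\bw]$ and $[\bw']$. They differ only in the $k$-th entry, by $aw_i$. Moreover, $w_i$ lies in the ideal generated by their other entries. This is clear if $i\ne j$. If $i=j$, then $k\ne1$ and $w_i$ is a combination of the first and $j$-th entries. By (i), $[\bw]=[\bw']$.

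Lemma \ref{standard}(c) now gives $[\bv]=[\be]$, that is, $\bv\sim_A\be$.
\end{proof}

\section{Factoring elementary matrices}\label{Factoring}

Let $B$ be a subring of a ring $L$, let $J$ be an ideal of $B$, and let $x$ be a unit of $L$, not necessarily transcendental over $B$. We write $J[x]$, $J[x^{-1}]$, $J[x^{\pm1}]$ for the ideals generated by $J$ in the subrings $B[x]$, $B[x^{-1}]$, $B[x^{\pm1}]$ of $L$.

\begin{lemma}\label{factor}
Suppose that for every $y\in J$ there is $k\in\NN$ with $xy^k\in J$. Then every matrix in $\E_n(B[x^{\pm1}],J[x^{\pm1}])$ is a product $\alpha\beta$, where
$$
\alpha\in1+\Mat_n(J[x^{-1}]),\qquad\beta\in\E_n(B[x]),\qquad\beta\equiv1\bmod J[x].
$$
\end{lemma}

\begin{proof}
Let $X$ be an indeterminate, and put
\begin{gather*}
\Gamma_-=1+\Mat_n(J[x^{-1}]),\qquad\Gamma_+=\E_n(B[X])\cap\big(1+\Mat_n(J[X])\big),\\
\Sigma=\{\alpha\beta(x)\ |\ \alpha\in\Gamma_-,\ \beta\in\Gamma_+\}.
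\end{gather*}
The set $\Gamma_-$ is closed under multiplication and $\Gamma_+$ is a group. Let $\mathcal N$ be the group of all $\gamma\in\GL_n(L)$ with $\gamma\Sigma\gamma^{-1}=\Sigma$. It contains $\E_n(B)$ and the permutation matrices. Let $\delta_i$ be the diagonal matrix with $x$ in position $i$ and $1$ in the other positions. We claim that $\delta_i\in\mathcal N$.

Take $\alpha\beta(x)\in\Sigma$. Replacing $(\alpha,\beta)$ by $(\alpha\beta(0),\beta(0)^{-1}\beta)$, we may assume, by Lemma \ref{standard}(b,c), that
\begin{equation}\label{beta}
\beta\in\E'_n(B[X],XB[X]).
\end{equation}
Consider the ideal $K=x^{-1}J[x^{-1}]$ of $B[x^{-1}]$. We have $J[x^{-1}]=J+K$, and by hypothesis every element of $J$ is nilpotent modulo $K$. So $\alpha_{11}$ is invertible modulo $K$, and there are $b_2,\ldots,b_n\in J$ with $\alpha_{1j}+\alpha_{11}b_j\in K$. Replace $(\alpha,\beta)$ by $(\alpha u,u^{-1}\beta)$, where $u=\prod_{j>1}e_{1j}(b_j)$. This preserves \eqref{beta}, and now $\alpha_{1j}\in K$ for $j>1$. Hence $\delta_1\alpha\delta_1^{-1}\in\Gamma_-$.

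Conjugation by $\diag(X,1,\ldots,1)$ sends the generators of the group in \eqref{beta} to elementary matrices over $B[X]$. It only multiplies some off-diagonal entries by $X^{\pm1}$, so it sends $\beta$ into $\Gamma_+$. Thus $\delta_1\Sigma\delta_1^{-1}\subset\Sigma$. By symmetry, $\delta_i\Sigma\delta_i^{-1}\subset\Sigma$ for all $i$. Since $\delta_1\cdots\delta_n$ is a scalar matrix, these inclusions are equalities, proving the claim.

We have $\delta_i^ke_{ij}(b)\delta_i^{-k}=e_{ij}(bx^k)$ for all $k\in\ZZ$. Therefore $\E_n(B[x^{\pm1}])\subset\mathcal N$, and every element of $\E_n(B[x^{\pm1}],J[x^{\pm1}])$ is a product of matrices $\gamma e_{ij}(y)\gamma^{-1}$ with $\gamma\in\mathcal N$ and $y\in J$. As $e_{ij}(y)\in\Gamma_+$, each of them satisfies
$$
\Sigma\,\gamma e_{ij}(y)\gamma^{-1}=\gamma\,\Sigma e_{ij}(y)\,\gamma^{-1}=\gamma\Sigma\gamma^{-1}=\Sigma.
$$
Since $1\in\Sigma$, all such products lie in $\Sigma$.
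\end{proof}

\section{Reduction to the interior}\label{Reduction}

\begin{lemma}\label{faces}
Let $M$ be a finitely generated monoid, not necessarily cancellative. Suppose $\E_n(R[F])$ acts transitively on $\Um_n(R[F])$ for every proper face $F$. Then every $\bv\in\Um_n(R[M])$ is equivalent over $R[M]$ to a row supported in $\inte(M)$.
\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_s$ be the proper faces. Sending $M\setminus F_i$ to $0$ defines an $R$-algebra retraction $\pi_i$ of $R[M]$ onto $R[F_i]$, and these retractions commute. We must arrange that $\pi_i(\bv)=\be$ for all $i$. Suppose this holds for $i<j$, and choose $\epsilon\in\E_n(R[F_j])$ with $\pi_j(\bv)\epsilon=\be$. Then $\pi_j(\bv\epsilon)=\be$. For $i<j$ we have $\pi_i(\bv)=\be=\pi_i\pi_j(\bv)$, so
$$
\pi_i(\bv\epsilon)=\pi_i\big(\pi_j(\bv)\epsilon\big)=\be.
$$
Replace $\bv$ by $\bv\epsilon$ and continue.
\end{proof}

\section{Descent along generators}\label{Descent}

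In Lemma \ref{narrow} and Proposition \ref{descent}, $M$ is a finitely generated cancellative monoid with $r=\rho(M)>0$. As before, $G=\gp(M)$ and $U=U(M)$.

\subsection{A narrow open subsemigroup}

\begin{lemma}\label{narrow}
There is an open subset $P_0\subset M$ such that $\bv\sim_{R[M]}\be$ for every $\bv\in\Um_n(R[M])$ supported in $P_0$.
\end{lemma}

\begin{proof}
Let $p$ be the product of a finite set of generators of $M$. Inverting $p$ turns $M$ into $G$, so $Q=pM$ is open. Let $H/U$ be the torsion subgroup of $G/U$. It is finite, $G/H\cong\ZZ^r$, and $p\notin H$ because $M$ is not a group. Choose $t_1,\ldots,t_r\in G$ mapping to a basis of $G/H$, such that $p\in t_1^aH$ for some $a\in\NN$. Then $t_1\in\sqrt Q$. After multiplying $t_2,\ldots,t_r$ by a high power of $p$, we still have a basis, and all $t_i$ lie in $\sqrt Q$.

Let $F\subset G$ be the monoid generated by $H$ and the $t_i$. Then
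$$
\Lambda=R[F]=R[H][t_1,\ldots,t_r]
$$
is a polynomial ring over $R[H]$. Put $I=\Lambda t_1+\cdots+\Lambda t_r$. Apply Lemma \ref{long} to $Q$ and $S=\{t_1,\ldots,t_r\}$, with $g$ running over representatives of $H/U$. It gives $N\in\NN$ such that every element of $F$ of degree at least $N$ in the $t_i$ lies in $Q$. In particular, $I^N\subset R[M]$, and
$$
P_0=(t_1\cdots t_r)^NF
$$
is contained in $M$. It is open, since each of its elements involves every $t_i$ with a positive exponent.

Let $\bv\in\Um_n(R[M])$ be supported in $P_0$. Then $\bv\equiv\be\bmod I^N$, and $\bv\in\Um_n(\Lambda)$ by Corollary \ref{push}(b). Theorem \ref{suslin} and Lemma \ref{standard}(b) give $\bv\in\be\E_n(\Lambda,I)$. Now apply Lemma \ref{excision} with $K=I^N$ and $A=R+I^N\subset R[M]$.
\end{proof}

\subsection{Descent and Theorem \ref{main}}

\begin{proposition}\label{descent}
Suppose Theorem \ref{main} holds for all finitely generated cancellative monoids $M'$ with $\rho(M')<r$. Let $P\subset M$ be open and $x\in M\setminus U$. Then $P_+=\bigcup_{k\ge0}x^kP$ is open, and every $\bv\in\Um_n(R[M])$ supported in $P_+$ is equivalent over $R[M]$ to a row supported in $P$.
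\end{proposition}

\begin{proof}
Openness follows from $g(x^ap)^k=x^{ak}(gp^k)$. Put
$$
P_-=\bigcup_{k\ge0}x^{-k}P,\qquad B=R[U\cup P],\qquad J=RP.
$$
Let $V\subset G$ be the group generated by $U$ and $x$. Inside $L=R[G]$ we have
$$
J[x]=RP_+,\quad J[x^{-1}]=RP_-,\quad J[x^{\pm1}]=R(VP),\quad B[x^{\pm1}]=R[V\cup VP].
$$

By Corollary \ref{push}(b), $\bv$ is unimodular over $B[x^{\pm1}]$. So it is unimodular over $R[M']$ for some finitely generated monoid $M'$ with $V\subset M'\subset V\cup VP$. Since $\rho(M')\le\rank(G/V)<r$, we get $\bv=\be\epsilon$ with $\epsilon\in\E_n(B[x^{\pm1}])$. We may even take
$$
\epsilon\in\E_n(B[x^{\pm1}],J[x^{\pm1}]).
$$
Indeed, if $VP$ meets $V$, then $J[x^{\pm1}]$ is the unit ideal. Otherwise $B[x^{\pm1}]=R[V]\oplus J[x^{\pm1}]$, and Lemma \ref{standard}(b) applies.

The hypothesis of Lemma \ref{factor} holds by Lemma \ref{long} with $g=x$. Write $\epsilon=\alpha\beta$ accordingly, and put
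$$
\bw=\bv\beta^{-1}=\be\alpha.
$$
Since $B[x]\subset R[M]$, we have $\bv\sim_{R[M]}\bw$. The first expression for $\bw$ shows that it is supported in $P_+$, and the second that it is supported in $P_-$. So it is supported in $P_+\cap P_-$.

Finally, $P_+\cap P_-\subset\sqrt P$. For let $m=x^ap=x^{-b}q$ with $p,q\in P$ and $a,b\ge0$. If $a=0$ then $m\in P$, and otherwise $m^{a+b}=p^bq^a\in P$. Corollary \ref{push}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bv\in\Um_n(R[M])$. A relation $\sum a_iv_i=1$ involves finitely many monomials, so we may assume that $M$ is finitely generated. We induct on $\rho(M)$. If $\rho(M)=0$, then $M$ is a group and Theorem \ref{suslin} applies.

Let $\rho(M)>0$, and let $x_1,\ldots,x_s$ be nonunits which, together with $U$, generate $M$. Starting from the set $P_0$ of Lemma \ref{narrow}, define the open sets
$$
P_i=\bigcup_{k\ge0}x_i^kP_{i-1},\qquad i=1,\ldots,s.
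$$
Then $P_s=P_0M$, so $\inte(M)\subset\sqrt{P_s}$ by \eqref{interior}. The induction hypothesis covers the proper faces of $M$. Hence Lemma \ref{faces} and Corollary \ref{push}(a) move $\bv$ to a row supported in $P_s$. Proposition \ref{descent}, applied $s$ times, moves it to a row supported in $P_0$. That row is equivalent to $\be$ by Lemma \ref{narrow}.
\end{proof}

\section{Monoids without cancellation}\label{Noncancellative}

\begin{proof}[Proof of Theorem \ref{all}]
Again we may assume that $M$ is finitely generated. We induct on the number of generators, the trivial monoid being covered by Theorem \ref{main}. Let $p$ be the product of the generators. The annihilators of the powers of $p$ in the Noetherian ring $\ZZ[M]$ stabilize, say at $p^k$. Put $Q=p^kM$. Every element of $M$ divides a power of $p$, so
\begin{equation}\label{cancel}
a,b\in Q,\quad c\in M,\quad ac=bc\qquad\Longrightarrow\qquad a=b.
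\end{equation}

Let $\bv\in\Um_n(R[M])$. Proper faces have fewer generators, so by Lemma \ref{faces} we may assume that $\bv$ is supported in $\inte(M)$. By \eqref{interior}, $v_1-1$ is then nilpotent modulo the ideal $RQ$. By Lemma \ref{standard}(a), we may assume that $\bv$ is supported in $Q$. If $\sum a_iv_i=1$ in $R[M]$, then
$$
1=v_1+\sum(1-v_1)a_iv_i,
$$
so $\bv$ is unimodular over $A=R[Q\cup\{1\}]$.

Suppose that the semigroup $Q$ has no identity element. Then $ac\ne c$ for all $a,c\in Q$, since $ac=c$ would give $ab=b$ for all $b\in Q$ by \eqref{cancel}. So the monoid $Q\cup\{1\}$ is cancellative. If instead $Q$ has an identity element, then $Q$ is itself a cancellative monoid, and $A$ is isomorphic to $R[Q]$ or to $R\times R[Q]$. Both $\Um_n$ and $\E_n$ commute with finite products of rings. In every case, Theorem \ref{main} gives $\bv\sim_A\be$.
\end{proof}

\medskip\noindent\emph{Question.} Can descent along generators be adapted to injective stabilization for $K_1(R[M])$?

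\end{document}
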